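# Heterogeneous survivor average causal effects beyond ignorability: Sharp identification with an unmeasured prognostic variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** When death truncates an outcome, the conditional survivor average causal effect (CSACE) is identified without monotonicity if treatment ignorability and principal ignorability hold given the measured covariates (Zhu et al., 2026). We determine what is identified when both assumptions, and any restriction on the odds ratio between the potential survival indicators, hold only given a further unmeasured variable. For every sensitivity model on the latent assignment and survival probabilities, and every integrable outcome, we obtain the exact joint identified set of the CSACE and the always-survivor principal score. A necessary and sufficient condition for point identification follows. For randomized trials, we give the set in closed form over the whole range of the odds ratio. For models that bound the propensity score and the arm-specific survival probabilities, we determine exactly when finitely many latent classes always attain the bounds. In the remaining cases, the best approximation by $N$ classes has error $O(N^{-2})$, and this order is optimal.

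## 1. Introduction

### 1.1 Unmeasured prognosis in the ARDS Network trial

The ARDS Network (2004) randomized 549 ventilated patients to lower or higher positive end-expiratory pressure (PEEP). About a quarter died in hospital, so a comparison of recovery times must account for truncation by death. Principal stratification restricts the comparison to patients who would survive under both strategies (Frangakis and Rubin, 2002).

Zhu et al. (2026) study how this survivor effect varies with baseline covariates. Their Proposition 1 identifies the CSACE with the contrast between observed survivors in the two arms. It allows either strategy to harm survival, but requires treatment ignorability and conditional principal ignorability given the recorded covariates. They leave violations of the latter to future work.

Lung recruitability illustrates the difficulty. It was not measured, and it plausibly affects recovery and survival under each strategy. Omitting such a variable violates principal ignorability and also changes the odds ratio between the two potential survival indicators. Outside a trial, the same variable may confound treatment. We study these three consequences together.

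### 1.2 Related literature and contributions

Without principal ignorability, the classical answer is the trimming bound of Zhang and Rubin (2003), shown to be sharp by Imai (2008). Under principal ignorability, Tong et al. (2025) use a conditional odds ratio to connect monotonicity with the counterfactual independence of Hayden et al. (2005).

Three recent papers are closest to ours.

- Chen, Harhay and Li (2026) assume principal ignorability given an unmeasured variable. They derive risk-ratio bounds for bounded outcomes, taking the odds ratio given the measured covariates as known.
- Park, Lu and Yang (2026) derive sharp distributional bounds for complier effects under monotonicity, building on Tan (2006) and Dorn and Guo (2023).
- Semenova, Khandamiryan and Korobka (2026) obtain sharp covariate-adjusted bounds with unknown stratum shares and unrestricted violations of principal ignorability.

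All three retain treatment ignorability given the measured covariates, and none places the odds-ratio restriction at the level of the unmeasured variable. Ohnishi (2026) gives sharp bounds in the different setting of latent sequential ignorability.

We make three contributions. Proposition 1 gives the exact identified set when all three assumptions are latent, with the result of Zhu et al. as a special case. Proposition 2 evaluates this set in closed form for randomized trials. It combines an unknown odds ratio, the full outcome distributions, and an optional limit on how strongly the unmeasured variable affects the outcome. Proposition 3 settles when a finite number of latent classes suffices, and gives the optimal approximation rate when it does not.

The proofs use classical rearrangement inequalities (Hardy, Littlewood and Pólya, 1952) and mean-preserving splitting (Blackwell, 1953). The search for a worst-case confounder at the corners of a sensitivity region follows Rosenbaum (2002). Zhang, Small and Heng (2024) observed that corners can fail in matched studies with continuous exposures.

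## 2. Methods

### 2.1 Principal stratification and the target of inference

Let $X$ denote baseline covariates and $Z\in\{0,1\}$ treatment. Let $D(z)$ and $Y(z)$ be potential survival and outcome, with $Y(z)=0$ by convention if $D(z)=0$. We observe $X$, $Z$, $D=D(Z)$ and $Y=Y(Z)$, and assume $\mathbb E|Y|<\infty$. The targets are

$$
e_{11}(x)=\mathbb P\{D(0)=D(1)=1\mid X=x\},
$$

$$
\mu_{11}(x)=\mathbb E\{Y(1)-Y(0)\mid D(0)=D(1)=1,X=x\}.
$$

We require $e_{11}(X)>0$ almost surely, so that the CSACE is defined.

From now on we condition on $X=x$ and usually suppress $x$. The data identify

$$
\bar\pi=\mathbb P(Z=1),\qquad p_z=\mathbb P(D=1\mid Z=z),\qquad \bar s_z=\mathbb P(Z=z,D=1).
$$

They also identify the law $F_z$ of $Y$ given $Z=z,D=1$. Write $m_{z1}$ for its mean and $\Delta=m_{11}-m_{01}$ for the observed survivor contrast.

Let $U$ be an unmeasured baseline variable. Both $X$ and $U$ take values in standard Borel spaces. Define

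$$
\pi=\mathbb P(Z=1\mid X,U),\quad a_z=\mathbb P\{D(z)=1\mid X,U\},\quad c=\mathbb P\{D(0)=D(1)=1\mid X,U\}.
$$

The *latent profile* is $W=(\pi,s_0,s_1,c)$, where $s_0=(1-\pi)a_0$ and $s_1=\pi a_1$. A profile determines the assignment probability and all four stratum probabilities. It satisfies $(a_0+a_1-1)_+\le c\le\min(a_0,a_1)$.

### 2.2 Causal assumptions and sharp identification

**Assumption 1 (Latent Treatment Ignorability).** $Z$ is independent of $\{D(0),D(1),Y(0),Y(1)\}$ given $(X,U)$, and $\eta\le\pi\le1-\eta$ for a fixed $\eta>0$.

**Assumption 2 (Latent Conditional Principal Ignorability).** Let $g_z=\mathbb E\{Y(z)\mid D(z)=1,X,U\}$. Wherever $c>0$,

$$
\mathbb E\{Y(z)\mid D(0)=D(1)=1,X,U\}=g_z,\qquad z=0,1.
$$

**Assumption 3 (Sensitivity Model).** The law of $W$ given $X=x$ belongs to a specified set $\mathcal N_x$ of laws on profiles with $\eta\le\pi\le1-\eta$. The set $\{(x,\nu):\nu\in\mathcal N_x\}$ is Borel.

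**Remark 1 (Content of the assumptions).** The independence and mean conditions hold automatically if $U$ contains all the potential outcomes. Apart from overlap, the substantive restriction is therefore the choice of $\mathcal N_x$.

For a law $\nu$ of $W$, put $e(\nu)=\int c\,d\nu$. The laws compatible with the data are

$$
\mathcal C_x=\Big\{\nu\in\mathcal N_x:\ \int(\pi,s_0,s_1)\,d\nu=(\bar\pi,\bar s_0,\bar s_1),\ \ e(\nu)>0\Big\}.
$$

For $\nu\in\mathcal C_x$, define

$$
d\nu_z=\frac{s_z}{\bar s_z}\,d\nu,\qquad R_z=\frac{c/e(\nu)}{s_z/\bar s_z}.
$$

Here $\nu_z$ is the law of the profile among observed survivors in arm $z$, and $R_z$ reweights them to the always-survivors. Under $\nu_z$, the weight $R_z$ is bounded and has mean one. Let $q_z$ be its quantile function, and set

$$
B_z^+=\int_0^1\{F_z^{-1}(t)-m_{z1}\}q_z(t)\,dt,\qquad
B_z^-=\int_0^1\{m_{z1}-F_z^{-1}(t)\}q_z(1-t)\,dt,
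$$

$$
\underline\mu(\nu)=\Delta-B_1^--B_0^+,\qquad \overline\mu(\nu)=\Delta+B_1^++B_0^-.
$$

**Proposition 1 (Sharp identification of the CSACE).** *Let*

$$
\mathcal J_x=\bigcup_{\nu\in\mathcal C_x}\{e(\nu)\}\times[\underline\mu(\nu),\overline\mu(\nu)].
\tag{1}
$$

*Borel functions $(e,\mu)$ equal $(e_{11},\mu_{11})$ under some full-data law that satisfies Assumptions 1–3 and reproduces the observed law if and only if $(e(x),\mu(x))\in\mathcal J_x$ for almost every $x$.*

The bounds can thus be attained in both arms and at all covariate values by one full-data law. The proof is in Supplementary Section 1.

**Corollary 1 (Exact condition for point identification).** *Suppose $\mathcal C_x$ is nonempty. The identified set of $\mu_{11}(x)$ is an interval containing $\Delta$. It is a single point if and only if $c/s_z$ is $\nu_z$-almost surely constant for every $\nu\in\mathcal C_x$ and every arm with nondegenerate $F_z$.*

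Taking $U$ constant recovers Proposition 1 of Zhu et al. The condition in Corollary 1 is strictly weaker than their assumptions. For example, take two equally likely latent classes with

$$
(\pi,a_0,a_1,c)=(0.4,0.6,0.9,0.5)\quad\text{and}\quad(0.6,0.9,0.6,0.5).
$$

Then $s_0=s_1=0.36$ in both classes, so $\mu_{11}=\Delta$. Yet treatment ignorability fails given $X$, and so does principal ignorability whenever $g_1$ differs between the classes.

### 2.3 Closed-form bounds for randomized trials

For $0<\omega<\infty$, let $C_\omega(a,b)$ be the unique $c\in[(a+b-1)_+,\min(a,b)]$ satisfying

$$
c(1-a-b+c)=\omega(a-c)(b-c).
\tag{2}
$$

This is the Plackett (1965) copula. Put $C_0(a,b)=(a+b-1)_+$ and $C_\infty(a,b)=\min(a,b)$. Then $C_\omega$ is continuous and nondecreasing in $\omega\in[0,\infty]$. The log odds ratio used by Zhu et al. corresponds to $\log\omega$.

Consider a survivor in arm $z$. The odds that this patient would have died in the other arm are $o_z=(a_z-c)/c$ given $(X,U)$. In a randomized trial, they are $\bar o_z=(p_z-e_{11})/e_{11}$ given $X$ alone.

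**Assumption 4 (Bounded Latent Prognosis).** Almost surely, $\pi=\bar\pi$ and $c>0$, and the following hold. All parameters may be Borel functions of $x$.

1. $l_z\bar o_z\le o_z\le h_z\bar o_z$, where $0<l_z\le1\le h_z<\infty$.
2. $C_{\omega_L}(a_0,a_1)\le c\le C_{\omega_U}(a_0,a_1)$, where $0\le\omega_L\le\omega_U\le\infty$.
3. $\operatorname{ess\,sup}_U g_z\le\Psi_z\operatorname{ess\,inf}_U g_z$, where $1\le\Psi_z\le\infty$. This is void if $\Psi_z=\infty$, and otherwise requires $m_{z1}>0$.

The second condition allows the latent odds ratio to vary with $U$. The third is the outcome risk ratio of Ding and VanderWeele (2016) and Chen, Harhay and Li (2026).

Define

$$
\begin{aligned}
\kappa_-&=1-\min\{(1-l_0)(1-l_1),\ (h_0-1)(h_1-1)\},\\
\kappa_+&=1+\min\{(1-l_0)(h_1-1),\ (h_0-1)(1-l_1)\},
\end{aligned}
$$

and put $e_-=C_{\omega_L\kappa_-}(p_0,p_1)$ and $e_+=C_{\omega_U\kappa_+}(p_0,p_1)$. For a candidate principal score $e$, let $\rho_z=e/p_z$ and

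$$
\alpha_z=\frac1{\rho_z+(1-\rho_z)h_z},\quad
\beta_z=\frac1{\rho_z+(1-\rho_z)l_z},\quad
\delta_z=\beta_z-\alpha_z,\quad
t_z=\frac{1-\alpha_z}{\delta_z}.
$$

Set $t_z=0$ if $\delta_z=0$. Finally, let

$$
G_z(t)=\min\left\{\int_{1-t}^1\{F_z^{-1}(r)-m_{z1}\}\,dr,\ \ \frac{m_{z1}(\Psi_z-1)\,t(1-t)}{1+(\Psi_z-1)t}\right\},
\tag{3}
$$

omitting the second entry when $\Psi_z=\infty$.

**Proposition 2 (Closed-form identified set).** *Under Assumptions 1, 2 and 4, the joint identified set, in the sense of Proposition 1, consists of the pairs $(e,\mu)$ with $e>0$, $e_-\le e\le e_+$, and*

$$
-\delta_1G_1(1-t_1)-\delta_0G_0(t_0)\ \le\ \mu-\Delta\ \le\ \delta_1G_1(t_1)+\delta_0G_0(1-t_0).
\tag{4}
$$

*Each pair is attained with four latent classes. If $e_->0$, the identified set of $\mu_{11}(x)$ is given by (4) at $e=e_-$. If $e_-=0<e_+$, that formula gives its closure.*

The sharp CSACE bounds therefore depend on the odds-ratio range only through its lower limit. The factors $\kappa_\pm$ give the exact extent to which omitting $U$ can distort the odds ratio, in the spirit of Yanagawa (1984). Supplementary Section 2 contains the proof.

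**Remark 2 (Earlier bounds as special cases).** Setting $l_z=h_z=1$ gives $\mu_{11}=\Delta$. With $l_z=1/h_z$ and $\Psi_z=\infty$, the limits $\alpha_z,\beta_z$ are those of Park, Lu and Yang (2026), and $\omega_L=\infty$ gives the survivor counterpart of their bounds. A known odds ratio $\omega$ given $X$ corresponds to $[\omega_L,\omega_U]=[0,\infty]$ and the slice $e=C_\omega(p_0,p_1)$. With $\Psi_z=\infty$, letting $l_z\to0$ and $h_z\to\infty$ at fixed $e$ gives the trimming bounds.

**Remark 3 (Rosenbaum-type restrictions).** Suppose instead that $o_z$ varies over $U$ by a factor of at most $\Gamma_z$. This model is the union of those in Assumption 4 over $l_z\in[1/\Gamma_z,1]$ with $h_z=\Gamma_zl_z$. Its sharp bounds follow by optimizing (4) over the two numbers $l_0,l_1$.

### 2.4 Confounded treatment and arm-specific survival probabilities

An investigator may prefer to bound $\pi$, $a_0$ and $a_1$ directly, since these can be compared with the effects of measured covariates. Fix $x$, and let $K$ be the set of profiles satisfying

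$$
\pi\in[\pi^-,\pi^+],\qquad a_z\in[a_z^-,a_z^+],\qquad C_{\omega_L}(a_0,a_1)\le c\le C_{\omega_U}(a_0,a_1).
$$

Assume $\eta\le\pi^-\le\pi^+\le1-\eta$, $0<a_z^-<a_z^+<1$, and $C_{\omega_L}(a_0^-,a_1^-)>0$. Let $\mathcal N_x$ contain all laws on $K$, and suppose $\mathcal C_x$ is nonempty.

Write $\overline\mu$ for the sharp upper bound. Write $\overline\mu_N$ for the supremum when $U$ is limited to $N$ values, with the supremum of an empty set equal to $-\infty$.

**Proposition 3 (Number of latent classes).** *The bound $\overline\mu$ is attained, and the following hold.*

*(a) Suppose $\omega_L\notin(0,1)$ and $\omega_U\notin(1,\infty)$. There is a set of at most 24 profiles, depending only on $K$, such that laws on this set generate all of $\mathcal J_x$ for every observed law. Twelve profiles suffice if $\pi^-=\pi^+$.*

*(b) For every $K$ and every compatible observed law, there is a finite $M_1$ with $\overline\mu-\overline\mu_N\le M_1N^{-2}$ for all $N\ge24$.*

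*(c) Suppose $0<\omega_L<1$ or $1<\omega_U<\infty$. For every such $K$, there are an observed law with bounded outcomes and a constant $M_2>0$ such that $\overline\mu-\overline\mu_N\ge M_2N^{-2}$ for all $N$.*

The same statements hold for the lower bound, by changing the sign of $Y$. Supplementary Section 3 gives the proof and constructs the required profiles. On a finite set of profiles, (1) is a finite-dimensional optimization over their probabilities.

Part (a) covers counterfactual independence, monotonicity, nonnegative dependence and unrestricted dependence. Part (c) covers every fixed finite nonzero log odds ratio, including the anchor value $0.25$ of Zhu et al. In these cases, restricting the unmeasured variable to any finite number of levels can understate the uncertainty.

### 2.5 Subgroup effects and variable importance

**Corollary 2 (Subgroups and effect modification).** *In the setting of Proposition 1 or 2, suppose $\mathcal J_x$ is nonempty and compact for almost every $x$. Let $[\underline\mu(x),\overline\mu(x)]$ be its projection on the second coordinate.*

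*(a) If $\mathbb P(X\in\mathcal A)>0$, the sharp upper bound on the survivor average effect in $\mathcal A$ is the unique root $\tau$ of*

$$
\mathbb E\Big[\mathbf 1(X\in\mathcal A)\max_{(e,\mu)\in\mathcal J_X}e(\mu-\tau)\Big]=0.
$$

*Replacing the maximum by a minimum gives the sharp lower bound.*

*(b) The data are compatible with a CSACE that depends only on a subvector $X_{-S}$ if and only if some Borel $f$ satisfies $\underline\mu(X)\le f(X_{-S})\le\overline\mu(X)$ almost surely.*

Compactness holds in Proposition 3, and in Proposition 2 when $e_->0$. Part (a) applies the device of Dinkelbach (1967), as Semenova et al. (2026) do for trimming bounds. Part (b) determines whether the variable importance $\Theta_S$ of Zhu et al. can be zero.

## 3. Numerical illustration

Take $p_0=p_1=3/4$, close to the survival rates in the ARDS trial, and let each $F_z$ be uniform on an interval of unit length. This is a population example and does not use patient data. Set $l_z=1/\Gamma$, $h_z=\Gamma$ and $\Psi_z=\infty$. Then (4) becomes

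$$
|\mu_{11}-\Delta|\le\Big(1-\frac{4e}{3}\Big)\frac{\Gamma-1}{\Gamma+1}.
$$

Independence of $D(0)$ and $D(1)$ given $X$ fixes $e=9/16$. Independence given $(X,U)$ gives $e_-=C_{\kappa_-}(3/4,3/4)$, with $\kappa_-=(2\Gamma-1)/\Gamma^2$. Unrestricted dependence gives $e_-=1/2$.

**Table 1.** Half-width of the sharp CSACE interval.

| $\Gamma$ | Independent given $X$ | Independent given $(X,U)$ | Unrestricted |
|---|---|---|---|
| 1 | 0 | 0 | 0 |
| 2 | 0.083 | 0.088 | 0.111 |
| 3 | 0.125 | 0.138 | 0.167 |
| 5 | 0.167 | 0.194 | 0.222 |
| $\to\infty$ | 0.250 | 0.333 | 0.333 |

Suppose independence is credible only after conditioning on all prognostic factors. For finite $\Gamma>1$, holding the odds ratio fixed given $X$ then excludes effects that are compatible with the model. Discarding the independence restriction gives an unnecessarily wide interval.

## 4. Discussion

We have determined the identified set of the CSACE when one unmeasured variable affects treatment, both potential survival indicators and the outcome. The observed survivor contrast belongs to this set under every compatible model of the form in Assumption 3. Hence no such model can point identify a different value.

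Two limitations remain. The closed form requires treatment ignorability given $X$, while confounded treatment is handled by the optimization in Propositions 1 and 3. The results also concern population identification only. Estimates of $p_z$ and $F_z$ can be inserted into (4), but we do not establish coverage or efficiency for the resulting procedures.

## 5. Significance Statement

Comparisons among survivors rely on having measured the factors that link survival to recovery. We give the exact range of treatment effects consistent with the data when such a factor is missing, without assuming that either treatment is safer for every patient. The results also show whether an apparent difference between patient subgroups could be due to the missing factor.

## References

ARDS Network (2004). Higher versus lower positive end-expiratory pressures in patients with the acute respiratory distress syndrome. *N. Engl. J. Med.* 351, 327–336.

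Blackwell, D. (1953). Equivalent comparisons of experiments. *Ann. Math. Statist.* 24, 265–272.

Chen, X., Harhay, M. O. and Li, F. (2026). Beyond principal ignorability: Sharp sensitivity bounds for principal stratification. arXiv:2606.01669.

Ding, P. and VanderWeele, T. J. (2016). Sensitivity analysis without assumptions. *Epidemiology* 27, 368–377.

Dinkelbach, W. (1967). On nonlinear fractional programming. *Management Sci.* 13, 492–498.

Dorn, J. and Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. *J. Amer. Statist. Assoc.* 118, 2645–2657.

Frangakis, C. E. and Rubin, D. B. (2002). Principal stratification in causal inference. *Biometrics* 58, 21–29.

Hardy, G. H., Littlewood, J. E. and Pólya, G. (1952). *Inequalities*, 2nd ed. Cambridge University Press.

Hayden, D., Pauler, D. K. and Schoenfeld, D. (2005). An estimator for treatment comparisons among survivors in randomized trials. *Biometrics* 61, 305–310.

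Imai, K. (2008). Sharp bounds on the causal effects in randomized experiments with "truncation-by-death". *Statist. Probab. Lett.* 78, 144–149.

Kechris, A. S. (1995). *Classical Descriptive Set Theory*. Springer.

Ohnishi, Y. (2026). Sharp bounds for population and principal effects under latent sequential ignorability. arXiv:2610.14330.

Park, S., Lu, W. and Yang, S. (2026). Sharp sensitivity bounds and maximin policy learning under violations of principal ignorability. arXiv:2611.33585.

Plackett, R. L. (1965). A class of bivariate distributions. *J. Amer. Statist. Assoc.* 60, 516–522.

Rosenbaum, P. R. (2002). *Observational Studies*, 2nd ed. Springer.

Semenova, V., Khandamiryan, G. and Korobka, Y. (2026). Efficient estimation of sharp bounds in a class of potential outcomes models. arXiv:2612.38350.

Tan, Z. (2006). A distributional approach for causal inference using propensity scores. *J. Amer. Statist. Assoc.* 101, 1619–1637.

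Tong, J., Kahan, B., Harhay, M. O. and Li, F. (2025). Semiparametric principal stratification analysis beyond monotonicity. arXiv:2501.17514.

Yanagawa, T. (1984). Case-control studies: Assessing the effect of a confounding factor. *Biometrika* 71, 191–194.

Zhang, J., Small, D. S. and Heng, S. (2024). Sensitivity analysis for matched observational studies with continuous exposures and binary outcomes. arXiv:2401.06909.

Zhang, J. L. and Rubin, D. B. (2003). Estimation of causal effects via principal stratification when some outcomes are truncated by "death". *J. Educ. Behav. Stat.* 28, 353–368.

Zhu, Z., Tong, G., Zampieri, F. G., Jain, S., Harhay, M. O. and Li, F. (2026). Heterogeneous survivor average causal effects beyond monotonicity: Applications to a clinical trial evaluating mechanical ventilation strategies. arXiv:2609.23211.

---

# Supplementary Material

We use two standard results.

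- *Rearrangement inequality.* If $R$ is bounded with quantile function $q$ and $Y\sim F$ is integrable, then $\mathbb E(RY)$ lies between $\int_0^1F^{-1}(t)q(1-t)\,dt$ and $\int_0^1F^{-1}(t)q(t)\,dt$.
- *Measurable selection.* An analytic subset of a product of standard Borel spaces has a universally measurable selector on its projection (Jankov–von Neumann; Kechris, 1995, Theorem 18.1). The selector agrees almost everywhere with a Borel map.

## 1. Proof of Proposition 1 and Corollary 1

**Necessity.** Let $\nu$ be the law of $W$ given $x$. By Assumption 1, $\mathbb P(Z=z,D=1\mid U)=s_z$. Hence $\nu\in\mathcal C_x$, $e_{11}=e(\nu)$, and $W$ has law $\nu_z$ given $Z=z,D=1$.

Write $\mathbb E_z$ for expectation given $Z=z,D=1$. Assumption 1 also gives $\mathbb E_z(Y\mid U)=g_z$. Since $c\le s_z/\eta$, Assumption 2 yields

$$
\mathbb E\{Y(z)\mid D(0)=D(1)=1\}=\frac{\mathbb E(cg_z)}{e(\nu)}=\mathbb E_z(R_zg_z)=\mathbb E_z(R_zY).
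\tag{S1}
$$

By rearrangement, this lies in $[m_{z1}-B_z^-,\,m_{z1}+B_z^+]$. Subtracting the two arms gives (1). Applying rearrangement to an independent pair shows that $B_z^\pm\ge0$.

**Sufficiency at a fixed $x$.** Take $\nu\in\mathcal C_x$. Given a profile $w$ with $r=R_z(w)$, draw $T$ uniformly from $[\nu_z(R_z<r),\nu_z(R_z\le r)]$. If $w\sim\nu_z$, then $T$ is uniform on $(0,1)$ and $R_z=q_z(T)$ almost surely.

Thus $F_z^{-1}(T)$ and $F_z^{-1}(1-T)$ both have law $F_z$, and they attain the two rearrangement bounds. By mixing them, any value in $[m_{z1}-B_z^-,\,m_{z1}+B_z^+]$ is obtained from a kernel $H_z(\cdot\mid w)$ satisfying

$$
\int H_z(\cdot\mid w)\,\nu_z(dw)=F_z.
$$

Where $s_z=0$, take $H_z=F_z$.

Now draw $U=W$ from $\nu$. Given $W$, draw independently:

- $Z$ from the Bernoulli$(\pi)$ law;
- $(D(0),D(1))$ from the stratum probabilities determined by $W$;
- $Y^*(z)$ from $H_z(\cdot\mid W)$, for $z=0,1$.

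Put $Y(z)=D(z)Y^*(z)$. Assumptions 1–3 hold and $\mathbb P(Z=1)=\bar\pi$. For Borel $A$,

$$
\mathbb P(Z=z,D=1,Y\in A)=\int s_zH_z(A\mid w)\,d\nu=\bar s_zF_z(A).
$$

The observed law is therefore reproduced. The kernels can be chosen separately in the two arms, so (S1) shows that every value in $[\underline\mu(\nu),\overline\mu(\nu)]$ occurs. We call this the *canonical model*.

**Sufficiency for functions.** Given $(e,\mu)$, the set

$$
\{(x,\nu):\ \nu\in\mathcal C_x,\ e(\nu)=e(x),\ \underline\mu(\nu)\le\mu(x)\le\overline\mu(\nu)\}
$$

is Borel, and almost all its sections are nonempty. Select $\nu_x$ measurably. Use the same mixing weight in both arms, chosen by linear interpolation between $\underline\mu(\nu_x)$ and $\overline\mu(\nu_x)$. The canonical model is then measurable in $x$, and integrating it against the law of $X$ gives the required full-data law. ∎

**Proof of Corollary 1.** Each interval in (1) contains $\Delta$, so their union is an interval. For independent uniform $T,T'$,

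$$
B_z^+=\tfrac12\mathbb E\big[\{F_z^{-1}(T)-F_z^{-1}(T')\}\{q_z(T)-q_z(T')\}\big].
$$

The integrand is nonnegative. If neither quantile function is constant, it is positive for $T$ near one and $T'$ near zero. Hence $B_z^+=0$ exactly when $F_z$ is degenerate or $R_z$ is constant. The same argument applies to $B_z^-$. ∎

## 2. Proof of Proposition 2

We first solve the problem in one arm, dropping the subscript $z$.

**Lemma S1.** *Let $0<\alpha\le1\le\beta$ and $\delta=\beta-\alpha$. Put $t=(1-\alpha)/\delta$, or $t=0$ if $\delta=0$. Consider all pairs $(U,Y)$ and weights $R=R(U)\in[\alpha,\beta]$ such that $Y\sim F$ has mean $m$, $\mathbb ER=1$, and $g=\mathbb E(Y\mid U)$ satisfies Assumption 4(3). The possible values of $\mathbb E(RY)-m$ form the interval*

$$
[-\delta G(1-t),\ \delta G(t)].
$$

*Every value is attained with $U=R\in\{\alpha,\beta\}$.*

*Proof.* If $\alpha=1$ or $\beta=1$, then $R=1$ and the interval is $\{0\}$. Otherwise put $\varphi=(R-\alpha)/\delta\in[0,1]$. It has mean $t$, and $\mathbb E(RY)-m=\delta\operatorname{Cov}(\varphi,Y)$.

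With $y=F^{-1}(1-t)$,

$$
\operatorname{Cov}(\varphi,Y)\le\mathbb E(Y-y)_++t(y-m)=\int_{1-t}^1\{F^{-1}(r)-m\}\,dr.
$$

If $\Psi<\infty$, write $g=g_{\min}\{1+(\Psi-1)\psi\}$ with $g_{\min}>0$ and $\psi\in[0,1]$. Let $r=\mathbb E\psi$. Since $\mathbb E(\varphi\psi)\le\min(r,t)$,

$$
\operatorname{Cov}(\varphi,Y)=\operatorname{Cov}(\varphi,g)\le\frac{m(\Psi-1)\{\min(r,t)-rt\}}{1+(\Psi-1)r}.
$$

The right side is nondecreasing for $r\le t$ and nonincreasing for $r\ge t$. Its value at $r=t$ is the second entry of (3). This proves the upper bound, and replacing $\varphi$ by $1-\varphi$ proves the lower bound.

For attainment, take $Y=F^{-1}(T)$ and $\varphi=\mathbf 1(T>1-t)$ with $T$ uniform. Mixing this coupling with the independent one gives any covariance $\gamma\in[0,G(t)]$. The two conditional means are $m+\gamma/t$ and $m-\gamma/(1-t)$. For finite $\Psi$, the first is at most $\Psi$ times the second exactly when $\gamma$ is at most the second entry of (3). Negative covariances follow by exchanging the classes. ∎

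**Necessity.** Write $e=e_{11}$. Randomization gives $\mathbb Ea_z=p_z$. Let $Q$ be the law of $U$ among always-survivors, so that $dQ=(c/e)\,d\mathbb P$ and $\mathbb E_Qo_z=\bar o_z$.

Put $V_z=o_z/\bar o_z$, taking $V_z=1$ if $\bar o_z=0$. Then $V_z\in[l_z,h_z]$ and $\mathbb E_QV_z=1$. The four products

$$
(V_0-l_0)(V_1-l_1),\quad(h_0-V_0)(h_1-V_1),\quad(V_0-l_0)(h_1-V_1),\quad(h_0-V_0)(V_1-l_1)
\tag{S2}
$$

are nonnegative. Taking their expectations shows that $\kappa=\mathbb E_Q(V_0V_1)$ lies in $[\kappa_-,\kappa_+]$.

If $\omega_L<\infty$, Assumption 4(2) gives $1-a_0-a_1+c\ge\omega_Lc\,o_0o_1$. Taking expectations and multiplying by $e$ yields

$$
e(1-p_0-p_1+e)\ge\omega_L\kappa_-(p_0-e)(p_1-e).
$$

The difference between the two sides of (2) is strictly increasing on its feasible interval. Hence $e\ge e_-$. If $\omega_L=\infty$, then $o_0o_1=0$. Since $l_z>0$, this forces $\bar o_0\bar o_1=0$, so $e=\min(p_0,p_1)=e_-$.

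The reversed inequality gives $e\le e_+$ when $\omega_U<\infty$, and this bound is automatic when $\omega_U=\infty$. Finally,

$$
R_z=\frac{c\,p_z}{e\,a_z}=\frac1{\rho_z+(1-\rho_z)V_z}\in[\alpha_z,\beta_z].
\tag{S3}
$$

Equation (S1) and Lemma S1 now give (4).

**Sufficiency.** Fix $e>0$ in $[e_-,e_+]$. Since $\kappa_->0$, continuity gives $\omega\in[\omega_L,\omega_U]$ and $\kappa\in[\kappa_-,\kappa_+]$ with $e=C_{\omega\kappa}(p_0,p_1)$.

Give $V_z$ the mean-one law on $\{l_z,h_z\}$. Under the oppositely ordered coupling of $V_0$ and $V_1$, one of the first two products in (S2) vanishes identically. This coupling therefore has product moment $\kappa_-$. Likewise, the similarly ordered coupling has product moment $\kappa_+$. Choose a mixture $Q$ of the two with product moment $\kappa$.

Let $U=(V_0,V_1)$. Assign the following joint probabilities to $U=(v_0,v_1)$ and the strata $11,10,01,00$, respectively:

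$$
Q(v_0,v_1)\times\Big(e,\ \ (p_0-e)v_0,\ \ (p_1-e)v_1,\ \ (1-p_0-p_1+e)\frac{v_0v_1}{\kappa}\Big).
$$

These probabilities sum to one, with survival margins $p_0,p_1$ and always-survivor probability $e$. Within each class, $c>0$ and $o_z=\bar o_zv_z$. Equation (2) shows that $c=C_\omega(a_0,a_1)$ for finite $\omega$. For $\omega=\infty$, one discordant stratum is empty and the same conclusion holds.

Draw $Z$ independently. By (S3), $R_z$ takes values in $\{\alpha_z,\beta_z\}$, and it has mean one among survivors in arm $z$. Use the kernel from Lemma S1 to draw $Y^*(z)$ given $R_z$, as in the canonical model. This reproduces $F_z$ and satisfies Assumption 4(3). Choosing the two kernels separately attains every value in (4).

The construction is measurable in $x$. To choose $(\omega,\kappa)$ measurably, follow a continuous path from $(\omega_L,\kappa_-)$ to $(\omega_U,\kappa_+)$, depending measurably on $x$, and take the first solution.

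**Projection.** As $e$ decreases, $[\alpha_z,\beta_z]$ expands. The feasible set in Lemma S1 therefore expands, so the intervals (4) are nested. Their endpoints are continuous in $e$, including at zero. This proves the last two assertions. ∎

## 3. Proof of Proposition 3

On $K$, the coordinates $c,s_0,s_1$ are bounded away from zero. The set $\mathcal C_x$ is weakly compact. If $\nu^{(n)}\to\nu$ in this set, the laws of the uniformly bounded weights $R_z$ converge weakly, so their quantile functions converge almost everywhere. Dominated convergence shows that $\underline\mu(\nu)$ and $\overline\mu(\nu)$ are continuous. Thus $\mathcal J_x$ is compact and $\overline\mu$ is attained.

For $0<\omega<\infty$ with $\omega\ne1$, put $P=1+(\omega-1)(a+b)$ and

$$
\Lambda=P^2-4\omega(\omega-1)ab=(P-2\omega b)^2+4\omega b(1-b).
$$

Solving (2) gives $C_\omega=(P-\sqrt\Lambda)/\{2(\omega-1)\}$. For $0<b<1$, it follows that

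$$
\partial_aC_\omega=\frac12-\frac{P-2\omega b}{2\sqrt\Lambda}>0,\qquad
\partial_a^2C_\omega=-\frac{2\omega(\omega-1)b(1-b)}{\Lambda^{3/2}}.
\tag{S4}
$$

The formulas in $b$ are symmetric, and $C_1(a,b)=ab$.

### 3.1 Replacing profiles

**Lemma S2.** *Take a canonical model on $K$ with CSACE $\mu$, and put $g=g_1(W)-g_0(W)$. Let $W'\in K$ have law $\nu'$ and satisfy*

$$
\mathbb E\{(\pi',s_0',s_1')\mid W\}=(\pi,s_0,s_1),\qquad|\mathbb E(c'\mid W)-c|\le\varepsilon.
$$

*Then $\nu'\in\mathcal C_x$, and $[\underline\mu(\nu'),\overline\mu(\nu')]$ contains a point $\mu'$ with*

$$
|\mu'-\mu|\le\varepsilon\,\mathbb E|g-\mu|/\min_Kc.
$$

*Proof.* Use $U=(W,W')$. Draw assignment and survival from $W'$, and draw outcomes independently from the original kernels $H_z(\cdot\mid W)$. Since

$$
\mathbb E\{s_z'H_z(A\mid W)\}=\mathbb E\{s_zH_z(A\mid W)\},
$$

the observed law is unchanged. Since $\mathbb E\{c(g-\mu)\}=0$, the new CSACE satisfies

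$$
e(\nu')(\mu'-\mu)=\mathbb E\{(c'-c)(g-\mu)\}.
$$

Here $g$ is integrable because $s_0,s_1$ are bounded away from zero. Conditioning on $W$ gives the inequality, and Proposition 1 places $\mu'$ in the stated interval. ∎

In particular, a split with $\mathbb E(W'\mid W)=W$ preserves $e$ and can only enlarge the CSACE interval. The profile is affine in $(a_0,a_1,c)$ at fixed $\pi$, and affine in $\pi$ at fixed $(a_0,a_1,c)$. We apply three such splits.

1. Hold the two probabilities $\mathbb P\{D(1)=1\mid D(0)=d,U\}$ fixed and vary $a_0$. This moves $(a_0,a_1,c)$ along a line. It rescales the rows of the survival table and so preserves its odds ratio. Split the profile between the two points where $(a_0,a_1)$ reaches the boundary of its rectangle.
2. Split $c$ between $C_{\omega_L}(a_0,a_1)$ and $C_{\omega_U}(a_0,a_1)$.
3. Split $\pi$ between $\pi^-$ and $\pi^+$.

It therefore suffices to consider the resulting boundary profiles. Cut the boundary of the rectangle at its corners and at its intersections with $a_0=a_1$. There are at most six cut points and six segments.

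On each segment, $C_\infty$ is affine. If $\omega_L=0$, the positivity assumption makes $C_0=a_0+a_1-1$ affine as well.

### 3.2 Parts (a) and (b)

Under the hypothesis of (a), equation (S4) shows that $C_{\omega_U}$ is convex and $C_{\omega_L}$ is concave on each segment. Every admissible $(a_0,a_1,c)$ over a segment thus lies between the chord of $C_{\omega_L}$ and the chord of $C_{\omega_U}$. It is a convex combination of the four endpoints of these chords, all of which are admissible.

One more split reduces the support to six base points, two values of $c$ and two values of $\pi$. This proves (a).

For (b), start from a maximizing law on the boundary profiles. Divide each segment into $n$ equal pieces. Move $(a_0,a_1)$ at random to the two adjacent grid points, preserving its mean. Keep $\pi$ fixed and keep $c$ on the same copula surface.

The means of $\pi,s_0,s_1$ given $W$ are unchanged. By (S4), the second derivatives of the two surfaces along the segments are bounded by some finite $M$. The error of linear interpolation therefore gives

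$$
|\mathbb E(c'\mid W)-c|\le M/(8n^2).
$$

The new law has at most $24n$ atoms, and its canonical model has at most that many latent classes. Lemma S2 with $n=\lfloor N/24\rfloor$ proves (b).

### 3.3 Part (c)

We construct an observed law for which the worst-case survival probability must vary continuously with the outcome.

If $1<\omega_U<\infty$, set $(\sigma,\omega,b)=(1,\omega_U,a_1^+)$. Otherwise set $(\sigma,\omega,b)=(-1,\omega_L,a_1^-)$. On $I=[1/a_0^+,1/a_0^-]$, define

$$
S(v)=v\,C_\omega(1/v,b).
$$

With $a=1/v$, we have $S'=C_\omega-a\,\partial_aC_\omega$ and $S''=a^3\partial_a^2C_\omega$. Equation (S4) and $C_\omega(0,b)=0$ imply $\sigma S'>0$ and $\sigma S''<0$. Hence $k_v=1/S'(v)$ is one-to-one in $v$ and has sign $\sigma$.

For profiles $w\in K$ with $\pi=\pi^-$, define

$$
\ell(k,w)=\frac{kc-1}{a_0},\qquad f(k)=\max_w\ell(k,w).
$$

Monotonicity of the copula and the choice of $(\omega,b)$ give $k_vc\le k_vC_\omega(a_0,b)$. The function $v'\mapsto k_vS(v')-v'$ is stationary at $v$. Its second derivative is at most $-2\gamma$, where

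$$
2\gamma=\min_{v,v'\in I}|S''(v')/S'(v)|>0.
$$

Consequently, the profile $w_v$ with $(a_0,a_1,c)=(1/v,\,b,\,C_\omega(1/v,b))$ attains $f(k_v)$, and

$$
f(k_v)-\ell(k_v,w)\ge\gamma(1/a_0-v)^2.
\tag{S5}
$$

**The observed law.** Let $w^\circ$ maximize $\ell(-\sigma,\cdot)$, and define a law $P^*$ of $(T,W)$ as follows. With probability $\lambda$, draw $V$ uniformly on $I$ and put $(T,W)=(k_V,w_V)$. Otherwise put $(T,W)=(-\sigma,w^\circ)$.

The values of $Tc/a_0$ have opposite signs in the two components. We can therefore choose $\lambda\in(0,1)$ so that $\mathbb E^*(Tc/a_0)=0$.

Put $p_0=1/\mathbb E^*(1/a_0)$, and give $U=(T,W)$ the population law $(p_0/a_0)\,dP^*$. Draw assignment and survival from $W$, and set $Y(1)=0$ and $Y(0)=-D(0)T$. The outcomes are bounded, and $(T,W)$ has law $P^*$ among control survivors. This model has CSACE zero, and

$$
\mathbb E^*f(T)=\mathbb E^*\ell(T,W)=-1/p_0.
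$$

**The gap.** Consider any model on $K$ with this observed law. Since $\bar\pi=\pi^-$, it has $\pi=\pi^-$ almost surely. Write $T=-Y$ among control survivors, and let $e$ and $\mu$ be its principal score and CSACE.

Equation (S1) gives $e\mu=p_0\mathbb E_0(Tc/a_0)$, while $\mathbb E_0(1/a_0)=1/p_0$. The law of $T$ is fixed by the data, so $\mathbb E_0f(T)=-1/p_0$. Therefore

$$
\frac{e\mu}{p_0}=-\mathbb E_0\{f(T)-\ell(T,W)\}\le0.
\tag{S6}
$$

It follows that $\overline\mu=0$.

Now suppose $U$ takes at most $N$ values. On the event $\sigma T>0$, which has probability $\lambda$, we have $T=k_V$ with $V$ uniform on $I$. With conditional probability at least $1/2$, $V$ is at distance at least $|I|/(4N)$ from every possible value of $1/a_0$. Combining (S5), (S6) and $e\le p_0$ gives

$$
\mu\le-\frac{\gamma\lambda|I|^2}{32N^2}.
$$

This proves (c). ∎

## 4. Proof of Corollary 2

For (a), let $\Phi(\tau)$ be the expectation in the statement. Its integrand is universally measurable because the graph of $\mathcal J_x$ is analytic. It is integrable because (S1) gives $e|\mu|\le\eta^{-1}\mathbb E(|Y|\mid X)$ on $\mathcal J_X$.

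Let $e_{\min}(x)>0$ be the smallest first coordinate in $\mathcal J_x$. For $\tau'>\tau$,

$$
(\tau'-\tau)\,\mathbb E\{\mathbf 1(X\in\mathcal A)e_{\min}(X)\}\le\Phi(\tau)-\Phi(\tau')\le\tau'-\tau.
$$

Thus $\Phi$ is continuous and has a unique root $\tau^*$.

Under any admissible law, the subgroup effect equals

$$
\frac{\mathbb E\{\mathbf 1(X\in\mathcal A)e_{11}(X)\mu_{11}(X)\}}{\mathbb E\{\mathbf 1(X\in\mathcal A)e_{11}(X)\}}.
$$

Since $\Phi(\tau^*)=0$, this ratio is at most $\tau^*$. Select a maximizing pair $(e(x),\mu(x))$ measurably. Proposition 1 or 2 realizes that pair, and its subgroup effect is $\tau^*$. The lower bound is symmetric.

For (b), necessity follows from the pointwise bounds. Conversely, given $f$, select $e(x)$ measurably so that $(e(x),f(x_{-S}))\in\mathcal J_x$. Proposition 1 or 2 then supplies a compatible law with $\mu_{11}(X)=f(X_{-S})$ almost surely. ∎
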